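# The Optimal Rate of Ranking Compression

Claude

*Autonomous unpublished manuscript*

## Abstract

How accurately can $k$ freely chosen rankings of $m$ candidates reproduce the pairwise preferences of a population? Halpern, Liu, Micha, Ng and Suksompong showed that exact proportionality can fail. They asked whether an additive error of one ranking is always attainable. We show that the optimal worst-case error is
$$\Theta\Big(\min\Big\{k,\ \sqrt{k\log(1+m^2/k)}\Big\}\Big)$$
for all $m$ and $k$.

The lower-bound method also covers weighted ensembles and Bradley–Terry mixtures. For populations with $d$-dimensional linear rewards and small inverse-polynomial accuracy $\varepsilon$, it shows that $\Theta(d/\varepsilon^2)$ reward models are necessary and sufficient, even if nonlinear models are allowed. We also characterize the pairwise guarantees that can hold independently of $m$. Finally, we show that positional proportionality and proportionality for solid coalitions, each attainable alone, cannot be combined with bounded error.

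## 1. Introduction

### 1.1 The model

A *profile* is a finite list of strict rankings of $m\ge2$ candidates. We identify it with its empirical distribution $P$. A *$k$-compression* is the uniform distribution $Q$ on a list of $k$ rankings. These rankings may repeat and need not occur in $P$. Since voters can be replicated, requiring at least $k$ voters changes nothing.

Consider three families of events:

- *pair events*: $a\succ b$;
- *position events*: $a$ is among the top $\ell$ candidates;
- *prefix events*: the top $|S|$ candidates form the nonempty set $S$.

A $k$-compression has *slack* $r\in\mathbb Z_{\ge0}$ for a family if
$$kQ(E)\ge\lfloor kP(E)\rfloor-r\qquad\text{for every event $E$ in the family.}$$
For the three families, slack zero is respectively *pairwise proportionality*, *positional proportionality* and *proportionality for solid coalitions* (PSC), as defined in [1].

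In pluralistic alignment the output is an ensemble of reward models, which may be weighted and noisy. A *$k$-ensemble* is a mixture of at most $k$ components with arbitrary weights. Each component is a single ranking or a *Bradley–Terry model*. Such a model has positive scores $s_a$ and prefers $a$ to $b$ with probability $s_a/(s_a+s_b)$. We regard it as the distribution on rankings that repeatedly selects the next candidate with probability proportional to its score. Every $k$-compression is a $k$-ensemble. Put
$$\operatorname{err}(P,Q)=\max_{a\ne b}|Q(a\succ b)-P(a\succ b)|.$$
Pair events are closed under complements, so pairwise slack $r$ implies $k\operatorname{err}(P,Q)<r+1$.

A profile is *$d$-linear* if candidates have vectors $\phi(a)\in\mathbb R^d$ and each voter ranks them, without ties, by a reward $\langle\theta,\phi(a)\rangle$ for her own $\theta\in\mathbb R^d$.

Logarithms are to base 2. We write $[E]$ for the indicator of an event, and $[L]=\{1,\dots,L\}$ for an integer $L$.

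### 1.2 Previous results

Halpern, Liu, Micha, Ng and Suksompong [1] proved that positional proportionality and PSC are each always attainable, while pairwise proportionality can fail for every $k\ge2$. They gave a multiplicative 2-approximation and asked whether pairwise slack 1 always suffices.

For ensembles, sampling gives error $\varepsilon$ with $O(\varepsilon^{-2}\log m)$ rankings [3]; see also [4]. Halpern, Micha, Procaccia and Shapira [2] noted that $O(m^2)$ weighted rankings give error zero. They also proved that $k$ rankings give mean squared error $O(1/k)$. Spencer's theorem [8] improves on sampling through a standard halving argument; see [7].

The known tight lower bounds concern different problems. They apply when the output must be selected from the input [5], when an adversary chooses the polytope to be approximated [6], or, up to logarithms, when choices from all subsets of candidates must be preserved [3].

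These differences matter. For position events, selection from the input can require $\Omega(\varepsilon^{-2}\log m)$ rankings [5], yet freely chosen rankings achieve slack zero [1]. The question is whether this freedom gives a similar gain for pairs.

### 1.3 New results

In the worst case, it gains at most a constant factor. Define
$$\Phi(m,k)=\min\Big\{k,\sqrt{k\log(1+m^2/k)}\Big\}.$$

**Theorem 1 (optimal compression rate).** There are absolute constants $c,C>0$ such that the following hold for all $m\ge2$ and $k\ge1$.

(a) Every profile has a $k$-compression, consisting of input rankings, with $k|Q(E)-P(E)|\le C\Phi(m,k)$ for all pair, position and prefix events simultaneously. It can be found in randomized polynomial time.

(b) There is a profile on $m$ candidates for which every $k$-compression has $k\operatorname{err}(P,Q)\ge c\,\Phi(m,k)$.

So the optimal pairwise slack $r$ satisfies $r+1=\Theta(\Phi(m,k))$, as does the optimal slack for all three axioms together. This quantity has order $k$ for $k\le\log m$, order $\sqrt{k\log m}$ for $\log m\le k\le m^{1.99}$, and order $m$ for $k\ge m^2$. Part (a) uses standard discrepancy methods. The main contribution is part (b).

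**Theorem 2 (optimal ensemble size).**

(a) For all $m\ge2$ and all $\varepsilon>0$ below an absolute constant, the least $k$ such that every profile on $m$ candidates has a $k$-ensemble of error at most $\varepsilon$ is
$$\Theta\big(\varepsilon^{-2}\log(1+\varepsilon^2m^2)\big).$$

(b) For every integer $A\ge1$ there is $\varepsilon_A>0$ with the following property. If $d^{-A}\le\varepsilon\le\varepsilon_A$, the least $k$ such that every $d$-linear profile has a $k$-ensemble of error at most $\varepsilon$ is $\Theta_A(d/\varepsilon^2)$.

(c) For every $k$ there are a profile on $O(k)$ candidates and a distribution $\lambda$ on the candidates such that every $k$-ensemble satisfies
$$\mathbb E_{a,b\sim\lambda}\big(Q(a\succ b)-P(a\succ b)\big)^2=\Omega(1/k).$$

By (a), order $m^2$ components are needed already at accuracy of order $1/m$. Together with (c), this shows that both size bounds of [2] are optimal.

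In (b), the components need not be linear, and the upper bound is attained by sampling voters. Some lower limit on $\varepsilon$ is necessary there, because $o(\varepsilon^{-2})$ components suffice when $d$ is fixed [16].

For an unrestricted number of candidates we obtain an exact answer. Call a nondecreasing function $g:[0,1]\to\{0,\dots,k\}$ *achievable* if every profile, on any number of candidates, has a $k$-compression with $kQ(a\succ b)\ge g(P(a\succ b))$ for all $a\neq b$.

**Theorem 3 (guarantees independent of $m$).** The function $g$ is achievable if and only if $g(1)+g(\alpha)\le k$ for every $\alpha<1$. Every achievable $g$ is achieved by copies of one voter's ranking and of its reverse.

In particular:

- The optimal slack independent of $m$ is exactly $\lfloor k/2\rfloor$. The question of [1] therefore has a positive answer precisely for $k\le3$.
- The multiplicative factor 2 of [1] is the best constant valid for all $k$.
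- If unanimous comparisons must be respected, no support level below 100% guarantees even one output ranking.

**Theorem 4 (the two attainable axioms conflict).** For every $k$ there is a profile for which every $k$-compression with slack $r$ for both position and prefix events has $r+1\ge k^{1/4}/192$.

Combined with [1], our results show that a nonempty set of the three axioms can be guaranteed with constant slack exactly when it consists of positional proportionality alone or PSC alone.

### 1.4 Method

The obstacle to a lower bound is that the output may use any of the $m!$ rankings. We remove this freedom by constructing a *rigid* population. Pairwise frequencies determine the second moments of certain bits (Section 2). These moments force the bits to pass the local tests of an error-correcting code. Each output component can then be decoded to a genuine voter type, with only a constant-factor increase in error (Section 3). A volume argument finishes the proof (Section 4).

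The gadget in Section 2 is a robust counterpart of Maksimenko's theorem that Boolean quadric polytopes are faces of linear ordering polytopes [10]. The decoding uses linearity testing [11, 12] and the long-code test of [13].

## 2. From pairwise comparisons to second moments

Let $F$ be a finite set. Take candidates $z_1,z_2,z_3$, and candidates $u_f,v_f$ for each $f\in F$. A ranking *encodes* $x\in\{0,1\}^F$ if it has the form
$$\{u_f:x_f=1\}\succ z_1\succ\{v_f:x_f=1\}\succ z_2\succ\{u_f:x_f=0\}\succ z_3\succ\{v_f:x_f=0\},$$
with any order inside the braces.

For a component of an ensemble, set $X_f=1$ if it prefers $u_f$ to $z_2$ with probability at least $1/2$, and $X_f=0$ otherwise. Define $Y_f$ in the same way using $v_f$. Drawing a component according to the ensemble weights makes these random bits.

**Lemma 5.** Suppose each ranking in $P$ encodes some vector $x$. Let $Q$ be an ensemble and $\varepsilon=\operatorname{err}(P,Q)$. Let $\varepsilon_{fg}$ be the largest error on a pair within $\{u_f,v_g,z_1,z_2,z_3\}$. For all $f,g\in F$, possibly equal:

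1. $\big|\mathbb E(1-X_f)Y_g-\mathbb E_P(1-x_f)x_g\big|\le29\,\varepsilon_{fg}$.
2. $\big|\mathbb E X_fX_g-\mathbb E_P\,x_fx_g\big|\le120\,\varepsilon$.

*Proof.* Draw a component, and then a ranking from it. Write $u=u_f$, $v=v_g$, $U=[u\succ z_2]$ and $V=[v\succ z_2]$. Define
$$\operatorname{cyc}(a,b,c)=[a\succ b]+[b\succ c]+[c\succ a]-1.$$
This is nonnegative on every ranking and equals 1 when $a\succ b\succ c$.

Every ranking satisfies
$$0\le[v\succ u]-(1-U)V\le[v\succ z_1]+\operatorname{cyc}(z_1,u,z_2)+[z_3\succ u]+\operatorname{cyc}(z_2,v,z_3).\tag{1}$$
The first inequality is transitivity. The middle expression equals 1 only if $v\succ u\succ z_2$ or $z_2\succ v\succ u$. In the former case, $v\succ z_1$ or $z_1\succ u\succ z_2$. In the latter case, $z_3\succ u$ or $z_2\succ v\succ z_3$. This proves (1).

Next we show that
$$\begin{aligned}\Pr[U\ne X_f]&\le\mathbb E\big(3\operatorname{cyc}(z_1,u,z_2)+[z_2\succ z_1]\big),\\ \Pr[V\ne Y_g]&\le\mathbb E\big(3\operatorname{cyc}(z_2,v,z_3)+[z_3\succ z_2]\big).\end{aligned}\tag{2}$$
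It suffices to consider one component. For a single ranking, the left sides vanish.

For a Bradley–Terry model, let $a,b,c$ be the scores of $z_1,u,z_2$. Then $\Pr[U\ne X_f]=\min(b,c)/(b+c)\le1/2$. If $a\le c$, then $\Pr[z_2\succ z_1]\ge1/2$. If $a>c$, then
$$\Pr[z_1\succ u\succ z_2]=\frac a{a+b+c}\cdot\frac b{b+c}\ge\frac{bc}{(b+2c)(b+c)}\ge\frac{\min(b,c)}{3(b+c)}.$$
This gives the first line of (2). Replacing all scores by their reciprocals reverses all pairwise probabilities. Applying the same calculation to $z_3,v,z_2$ in that model gives the second line.

The expressions on the right of (1) and (2) are affine functions of pair indicators, and they vanish on every encoding ranking. Their expectations under $Q$ are therefore at most $8\varepsilon_{fg}$, $10\varepsilon_{fg}$ and $10\varepsilon_{fg}$, respectively. Also $P(v\succ u)=\mathbb E_P(1-x_f)x_g$. Part 1 follows, since $1+8+10+10=29$.

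By (2), both $\mathbb EX_g$ and $\mathbb EY_g$ are within $11\varepsilon$ of $\mathbb E_Px_g$. By part 1, $\mathbb EX_fY_g$ is then within $40\varepsilon$ of $\mathbb E_Px_fx_g$. Finally,
$$\Pr[X_g\ne Y_g]=\mathbb EX_g-\mathbb EY_g+2\,\mathbb E(1-X_g)Y_g\le22\varepsilon+58\varepsilon.$$
This proves part 2. ∎

## 3. A rigid population

### 3.1 Construction

Fix integers $h,L\ge1$ and a power of two $p\ge1$. Let $G=\mathbb F_2^{\log p}$. A *type* is a pair
$$\tau=(\ell,y),\qquad \ell\in\{0,1,\dots,L\},\quad y=(y_1,\dots,y_{2h})\in G^{2h}.$$
The *atoms* are the following $0/1$-valued functions of the type, regarded as distinct symbols:
$$a_S=[\ell\in S]\quad(S\subseteq[L]),\qquad b_{i,w}=\langle w,y_i\rangle\bmod2\quad(i\in[2h],\ w\in G).$$
A *feature* is a nonempty subset of a set of one of the forms
$$\{a_S,b_{1,w_1},\dots,b_{h,w_h}\},\qquad\{b_{h+1,w_{h+1}},\dots,b_{2h,w_{2h}}\},\qquad\{b_{i,w},b_{i,w'}\}.$$
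Let $F$ be the set of features, and identify each atom with its singleton. Let $x_f(\tau)$ be the product of the atoms in $f$. We use the candidates of Section 2 for this set $F$.

Let $e_f(\tau)\in\{0,\dots,h+1\}$ count the atoms of $f$ that vanish at $\tau$. A voter of type $\tau$ assigns the following rewards:

| Candidate | $z_1$ | $z_2$ | $z_3$ | $u_f$ | $v_f$ |
|---|---|---|---|---|---|
| Reward | $1/2$ | $-1/2$ | $-(2h+2)$ | $1-2e_f(\tau)$ | $-(2h+3)e_f(\tau)$ |

Break ties by adding to each candidate's reward a distinct fixed number in $(0,1/4)$. The resulting ranking encodes $x(\tau)$.

These rewards are linear. Let $\theta(\tau)\in\mathbb R^{L+1+2hp}$ be the concatenation of the one-hot vectors of $\ell,y_1,\dots,y_{2h}$. Constants and atoms are linear functions of $\theta(\tau)$, and hence so are all the rewards. Thus every rational distribution $\mu$ on types gives an $(L+1+2hp)$-linear profile $P_\mu$.

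For $h=2$ we have
$$|F|\le(2^L+1)(p+1)^2+(p+1)^2+4p^2\le10\cdot2^Lp^2,$$
so there are at most $32\cdot2^Lp^2$ candidates. Splitting $y$ into four pieces is what allows order $p^2$ candidates to control $p^4$ values of $y$.

### 3.2 Decoding

We use the following standard form of linearity testing [11, 12].

**Lemma 6.** Let $g:\mathbb F_2^t\to\mathbb F_2$ be a random function such that $\Pr[g(w)+g(w')\ne g(w+w')]\le\delta$ for every fixed $w,w'$. Let $\langle\cdot,y^*\rangle$ be a linear function nearest to $g$. Then $\Pr[g(w)\ne\langle w,y^*\rangle]\le3\delta$ for every fixed $w$.

*Proof.* For a fixed $g$, let $\beta$ be the fraction of violated pairs $(w,w')$. Let $\gamma$ be the relative distance from $g$ to $\langle\cdot,y^*\rangle$. The Fourier coefficients $c_y=\mathbb E_w(-1)^{g(w)+\langle w,y\rangle}$ satisfy $\sum_yc_y^2=1$. Hence
$$1-2\beta=\sum_yc_y^3\le\max_yc_y=1-2\gamma.$$
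Thus $\mathbb E\gamma\le\mathbb E\beta\le\delta$.

Now fix $w$ and choose $w'$ uniformly. If $g(w)\ne\langle w,y^*\rangle$, then either the pair $(w,w')$ is violated, or $g$ differs from $\langle\cdot,y^*\rangle$ at $w'$ or at $w+w'$. Each of these three events has probability at most $\delta$. ∎

Let $\mathcal T=[L]\times G^{2h}$ be the set of types with $\ell\ne0$. For $\varphi\in\mathbb R^{\mathcal T}$ define
$$\widehat\varphi(\ell,w)=\sum_{y\in G^{2h}}\varphi(\ell,y)(-1)^{\langle w,y\rangle},\qquad \|\varphi\|=p^{-2h}\sum_{(\ell,w)\in\mathcal T}|\widehat\varphi(\ell,w)|.$$

**Proposition 7 (rigidity).** Let $Q$ be an ensemble with $\operatorname{err}(P_\mu,Q)=\varepsilon$. Each component can be replaced by a single type, keeping its weight, so that the resulting distribution $\nu$ satisfies
$$\big\|(\nu-\mu)|_{\mathcal T}\big\|\le C_h\varepsilon.$$
The constant $C_h$ depends only on $h$.

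*Proof.* Call an event about the random component *rare* if its probability is $O_h(\varepsilon)$. Each assertion below concerns a fixed choice of indices, with constants independent of that choice. We only take unions of $O_h(1)$ rare events.

*Step 1: local identities.* Let $H$ be a polynomial of degree at most two whose coefficients have bounded absolute sum. Suppose $H$ takes nonnegative integer values on $\{0,1\}^F$ and vanishes at every $x(\tau)$. Lemma 5 gives $\mathbb EH(X)=O(\varepsilon)$, so the event $H(X)\ne0$ is rare.

We use two such forms:
$$\alpha\beta-2\alpha\gamma-2\beta\gamma+3\gamma\qquad\text{and}\qquad(\alpha+\beta-\gamma-2\delta)^2.$$
On bits, the first is nonnegative and vanishes exactly when $\gamma=\alpha\beta$. The second vanishes exactly when $\gamma=\alpha\oplus\beta$ and $\delta=\alpha\beta$. It follows that each of these identities fails rarely:

- (i) $X_f=\prod_{a\in f}X_a$. Apply the first form at most $h$ times, adding one atom at a time.
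- (ii) $X_{b_{i,w+w'}}=X_{b_{i,w}}\oplus X_{b_{i,w'}}$. Use the feature $\{b_{i,w},b_{i,w'}\}$ for $\delta$.
- (iii) $X_{a_{S\triangle S'}}=X_{a_S}\oplus X_{a_{S'}}$. Use $a_{S\cap S'}$ for $\delta$.
- (iv) $X_{a_{S\cap S'}}=X_{a_S}X_{a_{S'}}$. Apply the first form.

*Step 2: decoding a type.* Apply Lemma 6 to (ii), for each $i$, and to (iii). We obtain vectors $y_i^*\in G$ and a set $Z\subseteq[L]$, all determined by the component, such that each identity
$$X_{b_{i,w}}=\langle w,y_i^*\rangle,\qquad X_{a_S}=|S\cap Z|\bmod2$$
fails rarely.

Consider the bilinear form over $\mathbb F_2$ given by
$$B_Z(S,S')=|S\cap S'\cap Z|+|S\cap Z|\,|S'\cap Z|.$$
By (iv), the event $B_Z(S,S')\ne0$ is rare for each fixed $S,S'$. If $Z$ contains distinct elements $i,j$, then $B_Z(\{i\},\{j\})=1$. A nonzero bilinear form over $\mathbb F_2$ is nonzero on at least a quarter of all pairs. Averaging over $S,S'$ therefore shows that $|Z|\ge2$ is rare.

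Let $\ell^*$ be the element of $Z$ if $|Z|=1$, and let $\ell^*=0$ otherwise. Replace the component by the type $\tau^*=(\ell^*,y^*)$. For each atom $a$, the event $X_a\ne a(\tau^*)$ is rare. By (i), the event $X_f\ne x_f(\tau^*)$ is rare for each feature $f$. Lemma 5 now gives
$$|\mathbb E_\nu x_fx_g-\mathbb E_\mu x_fx_g|=O_h(\varepsilon)\qquad(f,g\in F).\tag{3}$$

*Step 3: Fourier coefficients.* For $S\subseteq[L]$ and $w\in G^{2h}$, expand
$$[\ell\in S](-1)^{\langle w,y\rangle}=a_S\prod_{i=1}^{2h}(1-2b_{i,w_i}).$$
Each monomial has the form $x_fx_g$. Here $f$ consists of $a_S$ and the factors with $i\le h$, and $g$ consists of the remaining factors; take $g=f$ if none remain. The coefficients have absolute sum $3^{2h}$. With $\varphi=(\nu-\mu)|_{\mathcal T}$, equation (3) gives
$$\Big|\sum_{\ell\in S}\widehat\varphi(\ell,w)\Big|=O_h(\varepsilon).$$
For each $w$, apply this to $S=\{\ell:\widehat\varphi(\ell,w)>0\}$ and to its complement. Then $\sum_\ell|\widehat\varphi(\ell,w)|=O_h(\varepsilon)$. Averaging over $w$ completes the proof. ∎

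## 4. Choosing the population weights

**Proposition 8.** For each $h$ there is $c_h\in(0,1]$ such that the following hold for all $L$ and $p$.

(a) For each $k\ge Lp^{2h}$ there is a rational $\mu$ such that every $k$-compression satisfies $k\operatorname{err}(P_\mu,Q)\ge c_hLp^h$.

(b) There is a rational $\mu$ such that every ensemble with at most $Lp^{2h}/2$ components satisfies $\operatorname{err}(P_\mu,Q)\ge c_hp^{-h}$.

*Proof.* Put $N=|\mathcal T|=Lp^{2h}$ and $R=p^{-h}$. The map $\varphi\mapsto\widehat\varphi$ is $p^h$ times an orthogonal map. The unit ball $B$ of $\|\cdot\|$ therefore has volume
$$\operatorname{vol}B=p^{-hN}\frac{(2p^{2h})^N}{N!}\le\Big(\frac{2e}{NR}\Big)^N.\tag{4}$$
In both parts we choose $\mu$ on $\mathcal T$ with total mass at most 1. The remaining mass goes to a type with $\ell=0$.

(a) Place closed balls of radius $NR/(6k)$ at the points of the lattice $k^{-1}\mathbb Z^{\mathcal T}$. By (4) and periodicity, they cover volume at most $(2e/(6k))^N<k^{-N}$ of the cube $[0,1/k]^{\mathcal T}$. The uncovered part is nonempty and relatively open, so it contains a rational point $\mu$. Its total mass is at most $N/k\le1$.

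Decoding a $k$-compression gives a lattice point $\nu|_{\mathcal T}$. By Proposition 7,
$$C_h\operatorname{err}(P_\mu,Q)\ge\frac{NR}{6k}=\frac{Lp^h}{6k}.$$

(b) Let $K=[0,1/N]^{\mathcal T}$. By Cauchy–Schwarz, every $\varphi\in K$ satisfies
$$\|\varphi\|\le p^{-2h}\sqrt N\,p^h\|\varphi\|_2\le R.$$
Put $\rho=10^{-4}$, and call a vector *sparse* if it has at most $N/2$ nonzero coordinates.

Suppose every point of $K$ is within distance $\rho R$ of a sparse vector. These sparse vectors have norm at most $2R$. They lie in at most $2^N$ coordinate subspaces, each of dimension at most $N/2$. In each subspace, the usual packing bound gives a $\rho R$-net of the radius-$2R$ ball with at most $(1+4/\rho)^{N/2}\le(5/\rho)^{N/2}$ points. Balls of radius $2\rho R$ around all these points cover $K$. By (4),
$$N^{-N}\le2^N(5/\rho)^{N/2}(4e\rho/N)^N=\big(8e\sqrt{5\rho}\big)^NN^{-N}.$$
This is false, because $8e\sqrt{5\rho}<1$.

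Hence some $\mu\in K$ has distance greater than $\rho R$ from the closed set of sparse vectors. This is an open condition, so $\mu$ may be taken rational. Decoding an ensemble with at most $N/2$ components gives a sparse vector. Thus $C_h\operatorname{err}(P_\mu,Q)\ge\rho R$. ∎

## 5. Proof of Theorem 1

### The lower bound

Suppose first that $m<64$. Choose a profile with $P(a\succ b)=1/(2k)$ for some pair. Then $k\operatorname{err}(P,Q)\ge1/2$, whereas $\Phi(m,k)\le2m=O(1)$.

Now let $M=m/32\ge2$. We apply Proposition 8(a) with $h=2$. Any $L,p$ with
$$2^Lp^2\le M\qquad\text{and}\qquad Lp^4\le k$$
give a profile on at most $m$ candidates for which $k\operatorname{err}(P,Q)\ge c_2Lp^2$. Add further candidates at the bottom if needed. This preserves the bound, since deleting candidates cannot increase the error.

If $k\le M^2/4$, take
$$L=\min\Big\{k,\Big\lfloor\tfrac12\log(M^2/k)\Big\rfloor\Big\}\ge1,$$
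and let $p$ be the largest power of two with $Lp^4\le k$. Then $2^Lp^2\le(M/\sqrt k)\sqrt k=M$. By maximality, $Lp^2\ge\sqrt{kL}/4$. Since $M^2/k\ge4$, we have $L=\Omega(\min\{k,\log(1+m^2/k)\})$. Hence $Lp^2=\Omega(\Phi(m,k))$.

If $k>M^2/4$, take $L=1$, and let $p$ be the largest power of two with $2p^2\le M$. Then $p^4<k$ and $Lp^2>M/8=\Omega(\Phi(m,k))$. ∎

### The upper bound

We use Spencer's theorem in its algorithmic rounding form [8, 9]:

> Given $A\in[-1,1]^{D\times N}$ with $N\le D$, and $x\in[-1,1]^N$, one can find in randomized polynomial time a vector $\sigma\in\{-1,1\}^N$ with $\|A(\sigma-x)\|_\infty=O\big(\sqrt{N\log(2D/N)}\big)$.

Put $\psi(N)=\sqrt{N\log(1+m^2/N)}$.

**Claim.** From any list of $2N$ rankings one can select $N$ so that, for every pair, position and prefix event, the new count is within $O(\psi(N))$ of half the old count.

*Proof.* Group the rankings into $N$ couples. For each event, form a row whose $j$th entry is the difference of the event's indicators on the $j$th couple. A sign vector $\sigma$ selects one ranking from each couple. The error for an event is half the inner product of its row with $\sigma$.

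There are at most $2m^2$ pair and position rows. Each column has at most $2m$ nonzero entries in prefix rows.

Suppose $N\le4m^2$. Prefix rows with at most $\sqrt N$ nonzero entries automatically have error $O(\psi(N))$. There are at most $2m\sqrt N\le4m^2$ other prefix rows. Apply the rounding theorem with $x=0$ and $D=6m^2$, adding zero rows as needed.

Suppose $N>4m^2$, so that $\psi(N)=\Theta(m)$. We first use the Beck–Fiala argument [14]. Start at $x=0$. Call a coordinate *live* if $|x_j|<1$. Call a prefix row *active* if it has more than $4m$ nonzero entries in live coordinates. If $N'$ coordinates are live, at most $N'/2$ rows are active.

While $N'>4m^2$, the pair, position and active rows number fewer than $N'$. We can therefore move the live coordinates, keeping the inner products with all these rows zero, until another coordinate reaches $\pm1$.

At the end, at most $4m^2$ live coordinates and at most $4m^2$ such rows remain. The rounding theorem rounds these coordinates with error $O(m)$. Every other prefix row had inner product zero when it first became inactive, and that inner product changes by at most $8m$ afterwards. ∎

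Let the profile have $n$ voters, and put $t=\lceil\log n\rceil$. Form a list of $k2^t$ rankings in which each voter appears $k2^t/n$ times, rounded up or down. This changes $k$ times the frequency of any event by at most $n/2^t\le1$.

Now halve the list $t$ times. Since $\psi(2^jk)\le2^{j/2}\psi(k)$, the result satisfies
$$k|Q(E)-P(E)|\le1+\sum_{j=0}^{t-1}2^{-j}\,O(\psi(2^jk))=O(\psi(k)).$$
The left side is also at most $k$. This proves Theorem 1. ∎

## 6. Proof of Theorem 2

**Part (a), upper bound.** If $\varepsilon m\le1$, Carathéodory's theorem gives error zero with at most
$$\tbinom m2+1\le m^2\le\varepsilon^{-2}\log(1+\varepsilon^2m^2)$$
rankings. Otherwise take $k=\lceil C'\varepsilon^{-2}\log(1+\varepsilon^2m^2)\rceil$ for a large constant $C'$. Then $m^2/k\le\varepsilon^2m^2$, and Theorem 1(a) gives error at most $\varepsilon$.

**Part (a), lower bound.** We always have $\varepsilon^{-2}\log(1+\varepsilon^2m^2)\le2m^2$, so we may assume $M=m/32\ge2$. Let $\varepsilon<c_2$. Choose the largest power of two $p$ with $p^2<c_2/\varepsilon$ and $2p^2\le M$. Put $L=\lfloor\log(M/p^2)\rfloor\ge1$.

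Proposition 8(b), with $h=2$, gives a profile on at most $m$ candidates for which error $\varepsilon$ requires more than $Lp^4/2$ components. By maximality of $p$, one of two cases holds.

- If $8p^2>M$, then $Lp^4=\Omega(m^2)$.
- If $4p^2\ge c_2/\varepsilon$, then $p^4=\Omega(\varepsilon^{-2})$. Moreover, $L\ge\max\{1,\lfloor\log(\varepsilon M)\rfloor\}=\Omega(\log(1+\varepsilon^2m^2))$.

Either case gives the required bound.

**Part (b).** In a $d$-linear profile, pair events are homogeneous halfspaces in the voter's vector $\theta$. They have VC dimension at most $d$. For such a family, a random sample of size $O(d/\varepsilon^2)$ approximates all event probabilities within $\varepsilon$ with positive probability [15]. This gives the upper bound.

For the lower bound, take $h=2A$ and assume $\varepsilon<c_h$. Let $p$ be the largest power of two with $p^h<c_h/\varepsilon$. Then $p\le\varepsilon^{-1/h}\le\sqrt d$. Since $d\ge\varepsilon_A^{-1/A}$, a sufficiently small $\varepsilon_A$ ensures that
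$$L:=d-1-2hp\ge d/2.$$
Proposition 8(b) gives a $d$-linear profile for which error $\varepsilon$ requires more than $Lp^{2h}/2$ components. By maximality, $(2p)^h\ge c_h/\varepsilon$, so this number is $\Omega_A(d/\varepsilon^2)$.

**Part (c).** Choose $N=2^s-1$ with $2k\le N\le4k$, and let $F=\mathbb F_2^s\setminus\{0\}$. For each $y\in\mathbb F_2^s$, take one voter whose ranking encodes $x_f=\langle f,y\rangle$. These bits are uniform and pairwise independent. So the matrix
$$W_{fg}=\mathbb E_P(1-x_f)x_g$$
has zero diagonal and all other entries $1/4$. All its singular values are at least $1/4$.

For a $k$-ensemble, the matrix $W'_{fg}=\mathbb E(1-X_f)Y_g$ has rank at most $k$. The Eckart–Young theorem and Lemma 5 give
$$\frac{N-k}{16}\le\sum_{f,g}(W_{fg}-W'_{fg})^2\le29^2\sum_{f,g}\varepsilon_{fg}^2.$$

Let $\lambda$ give mass $1/5$ to each of the five classes $\{z_1\},\{z_2\},\{z_3\},\{u_f\}_{f\in F},\{v_f\}_{f\in F}$, uniformly within each class. Bound $\varepsilon_{fg}^2$ by the sum of the squared errors on its ten pairs. This shows that the mean squared error under $\lambda$ is at least
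$$\frac1{25N^2}\sum_{f,g}\varepsilon_{fg}^2=\Omega(1/k).\qquad∎$$

## 7. Proof of Theorem 3

**Sufficiency.** Let $j=\max_{\alpha<1}g(\alpha)$, so that $j\le g(1)\le k-j$. Output $k-j$ copies of the first voter's ranking and $j$ copies of its reverse. Every comparison holds in at least $j$ outputs. Every unanimous comparison holds in $k-j\ge g(1)$ outputs.

**Necessity.** We combine the Ramsey argument for the dimension of interval orders (see [17]) with the sliding-window selection used in document fingerprinting [18].

Fix $\alpha<1$ and choose $t\ge2$ with $(t-1)/(t+1)\ge\alpha$. By Ramsey's theorem there is $N$ such that every colouring of the $(t+1)$-subsets of $[N]$ with $2^k$ colours has a homogeneous set of size $2t$.

The candidates are the $t$-subsets of $[N]$. There is one voter for each priority order on $[N]$. For this voter, the *leader* of a candidate is its element of highest priority. She prefers candidates whose leader is a smaller integer. Among candidates with the same leader, she prefers a larger sum of elements. Remaining ties are broken arbitrarily.

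This profile has two properties.

1. If $\max A<\min B$, every voter prefers $A$ to $B$.
2. Let $A$ and $B$ be the first $t$ and the last $t$ elements of a $(t+1)$-set. Then $P(B\succ A)\ge\alpha$.

For the second property, the highest-priority element of $A\cup B$ lies in $A\cap B$ with probability $(t-1)/(t+1)$. In that event the leaders agree, and $B$ has the larger sum.

Now take any $k$ output rankings. Colour each $(t+1)$-set by the set of outputs that prefer its first $t$ elements to its last $t$ elements. Let $i_1<\dots<i_{2t}$ be homogeneous, with colour $J\subseteq[k]$. Put $A_j=\{i_{j+1},\dots,i_{j+t}\}$ for $0\le j\le t$.

Outputs in $J$ rank $A_0\succ A_1\succ\dots\succ A_t$. All other outputs rank these candidates in the opposite order. Therefore
$$kQ(A_0\succ A_t)+kQ(A_1\succ A_0)=|J|+(k-|J|)=k.$$
The first comparison is unanimous, and the second has support at least $\alpha$. So every achievable $g$ satisfies $g(1)+g(\alpha)\le k$. ∎

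**The stated consequences.** Slack $r\le k-1$ corresponds to $g(\alpha)=\max\{0,\lfloor k\alpha\rfloor-r\}$. The criterion becomes $(k-r)+(k-1-r)\le k$, which is equivalent to $r\ge\lfloor k/2\rfloor$.

The multiplicative relaxation of [1], with factor $\rho\ge1$, corresponds to $g(\alpha)=\lfloor k\alpha/\rho\rfloor$. Here $g(1)+\max_{\alpha<1}g(\alpha)\ge2k/\rho-2$. If $\rho<2$, this exceeds $k$ for all large $k$.

Finally, $g(1)=k$ forces $g(\alpha)=0$ for every $\alpha<1$.

## 8. Proof of Theorem 4

Let $T=\lceil\sqrt{2k}\rceil\ge2$ and $\kappa=k/T^2\in[1/8,1/2]$. The voters are the pairs $(i,j)\in[T]^2$.

**The profile.** Enumerate all pairs $(I_\gamma,J_\gamma)$ of subsets of $[T]$. For each $\gamma$, create four new blocks $A_\gamma,A'_\gamma,B_\gamma,B'_\gamma$, each containing $s_\gamma$ candidates, where
$$\sigma_\gamma=2\sum_{\beta<\gamma}s_\beta,\qquad s_\gamma=k\sigma_\gamma+1.$$
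Put $s=\sum_\gamma s_\gamma$. A ranking has a top segment of $s$ positions, a middle segment of $2s$ positions, and a bottom segment of $s$ positions. Voter $(i,j)$ places the blocks as follows.

- If $i\in I_\gamma$, she puts $A_\gamma$ in the top segment and $A'_\gamma$ in the middle. Otherwise she exchanges their roles.
- If $j\in J_\gamma$, she puts $B_\gamma$ in the middle segment and $B'_\gamma$ in the bottom. Otherwise she exchanges their roles.
- She orders the middle blocks by increasing $\gamma$. For equal $\gamma$, an unprimed block precedes a primed block.

Blocks are contiguous, and all other choices are arbitrary.

**The prefix constraints.** A voter's top-$s$ set depends only on $i$, and it determines $i$. Her top-$3s$ set depends only on $j$, and it determines $j$. Say that an output ranking has *label* $(i,j)$ if it shares both sets with voter $(i,j)$. Let $N_{ij}$ count these outputs, and let $u=k-\sum_{i,j}N_{ij}$ count the unlabelled outputs.

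Each of the voters' $T$ top-$s$ sets occurs in at least $k/T-(r+1)$ outputs. The same holds for their $T$ top-$3s$ sets. Hence
$$u\le2T(r+1).\tag{5}$$

**The position constraints.** Fix $\gamma$, and write $I=I_\gamma$, $J=J_\gamma$ and $\ell=s+\sigma_\gamma+s_\gamma$. Define the *deficit* of a ranking as the number of members of $A_\gamma\cup B_\gamma$ outside its top $\ell$ positions. Voter $(i,j)$ has deficit zero if $(i,j)\in I\times J$, and deficit exactly $s_\gamma$ otherwise.

An output with label $(i,j)\notin I\times J$ has deficit at least $s_\gamma-\sigma_\gamma$. Indeed, if $j\notin J$, then $B_\gamma$ lies in its bottom segment. Otherwise $i\notin I$, so both $A_\gamma$ and $B_\gamma$ lie in its middle segment. Only $\sigma_\gamma+s_\gamma$ middle positions are among the top $\ell$.

Write $N(I\times J)$ for the sum of $N_{ij}$ over $I\times J$. Summing the position constraints over the $2s_\gamma$ members of $A_\gamma\cup B_\gamma$ gives
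$$\big(k-u-N(I\times J)\big)(s_\gamma-\sigma_\gamma)\le s_\gamma\big(k-\kappa|I||J|\big)+2s_\gamma(r+1).$$
Let $D_{ij}=\kappa-N_{ij}$. Divide by $s_\gamma$, and use $k\sigma_\gamma<s_\gamma$ together with (5). For all $I,J\subseteq[T]$ we obtain
$$D(I\times J)\le u+2r+3\le4T(r+1).\tag{6}$$

**Integrality.** Each $N_{ij}$ is an integer, so $|D_{ij}|\ge1/8$. For independent uniform signs $\xi_j$, Khintchine's inequality gives
$$\mathbb E\Big|\sum_jD_{ij}\xi_j\Big|\ge\Big(\frac12\sum_jD_{ij}^2\Big)^{1/2}\ge\frac{\sqrt T}{12}$$
for every $i$. Hence there are signs $\eta_i,\xi_j$ with $\sum_{i,j}\eta_iD_{ij}\xi_j\ge T^{3/2}/12$.

Let $I=\{i:\eta_i=1\}$ and $J=\{j:\xi_j=1\}$. The entries of $D$ sum to $u\ge0$. By (6),
$$\frac{T^{3/2}}{12}\le2D(I\times J)+2D(I^c\times J^c)-u\le16T(r+1).$$
Thus $r+1\ge\sqrt T/192\ge k^{1/4}/192$. ∎

## 9. Remaining questions

We do not know whether the exponent $1/4$ in Theorem 4 is optimal. Theorem 2(b) does not cover accuracies superpolynomially small in $d$. The profiles in Theorems 3 and 4 use very many candidates, although Theorem 1 shows that pairwise slack of order $k$ already occurs with $2^{O(k)}$ candidates.
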